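\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pint}{\int^{*}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[The Igusa Local Zeta Function of a Quadratic Polynomial]{A Short Calculation of the Igusa Local Zeta Function of a Quadratic Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cowan, Katz, and White found the Igusa local zeta function of every quadratic polynomial over a $p$-adic field with $p$ odd, and of every direct sum of a quadratic form and a linear form over an unramified $2$-adic field. A short, self-contained proof of both results is given, along with a proof of their theorem on poles. The integrand is expanded in Ramanujan sums. A translation of the variables removes all but one term when $p$ is odd, and all but three in the unramified $2$-adic case. The same translation concentrates the last of the three at a characteristic vector. The fifteen $2$-adic cases of the original theorem then follow from a single formula.
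\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the formulae of Cowan, Katz, and White \cite{CKW} for local zeta functions of quadratic polynomials. We fix a finite extension $K$ of $\Q_p$, with valuation ring $R$, unit group $R^*$, uniformizer $\pi$, normalized valuation $v$, and residue field $\F_q$. We put $\ell=v(2)$, and take $\pi=2$ if $K$ is unramified over $\Q_2$. Unless a restriction is indicated, each variable of integration runs over $R$, which has Haar measure $1$. For a statement $S$, the symbol $[S]$ is $1$ if $S$ holds and $0$ otherwise.

The {\it Igusa local zeta function} of $f\in R[x_1,\ldots,x_n]$, in the customary variable $t=q^{-s}$, is
\[
Z_f(t)=\int t^{v(f(x))}\,dx,
\]
where $t^\infty=0$. It is a rational function of $t$ that records the number of zeroes of $f$ modulo each power of $\pi$; see \cite{Igusa-2000}. In integrals we take $0<t<1$. The zeta function of $f(x)=x$ occurs so often that we name it:
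\[
U=\frac{1-1/q}{1-t/q}=\frac{q-1}{q-t}.
\]

For odd $p$, Igusa \cite{Igusa-1994} calculated $Z_f$ when $f$ is the sum of a quadratic form and a linear form in separate variables. Cowan, Katz, and White extended this to all quadratic polynomials, and solved Igusa's case over unramified $2$-adic fields. Their $2$-adic calculations have been applied to modular forms by Williams \cite{Williams}. Their method keeps track of the entire distribution of values of $f$ in a projective limit of group algebras. For $p=2$ it needs the arithmetic of Teichm\"uller representatives modulo $8$ and a case analysis of more than twenty lemmata.

The other established approach to such counts is that of T.~Yang \cite{Yang}, which He and Z.~Yang \cite{He-Yang} carried over to local densities of quadratic polynomials over the fields considered here. (They allow more general $2$-adic polynomials than \cite{CKW}.) One evaluates the Gauss integral of each block at each level, multiplies, and averages over units. This is quick for odd $p$. For $p=2$ it involves eighth roots of unity, Gurak's evaluation of a Gauss sum modulo $4$, and again the addition of Teichm\"uller representatives. Among recent works, Griffiths \cite{Griffiths} gives elementary counts for the basic blocks over $\Z_2$, but not closed forms for their general sums. Cho, Lee, and Lee \cite{CLL} calculate a different quantity, the density of isometries of a dyadic lattice.

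Our plan is as follows. We peel off one unimodular form $P(x)$ at a time, which leaves integrals over the set where $x\not\equiv 0\pmod{\pi}$. We expand the integrand in Ramanujan sums, one for each $k\geq 0$, and apply the identity
\begin{equation}\label{shift}
\frac{P(x+\pi^k z/2)}{\pi^k}=\frac{P(x)}{\pi^k}+\ip{x}{z}+\frac{\pi^k}{4}P(z),
\end{equation}
where $\ip{\cdot}{\cdot}$ is the bilinear form of $P$. Averaging over $z$ kills every term with $k>2\ell$. In the unramified $2$-adic case the only delicate term left is $k=2$, and there the same average kills every class of $x$ modulo $2$ but one. What remains is a sum of signs over $\F_q$. We need no algebra of generating functions, no Teichm\"uller representatives, and no roots of unity other than $\pm1$. The gain is greatest for $p=2$, where the two short Lemmata \ref{beta} and \ref{dyadichead} replace the $2$-adic calculations of Section 5 and both appendices of \cite{CKW}.

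The ingredients are classical, and only their combination is offered as new. The peeling is a form of Igusa's stationary phase formula \cite[\S 10.2]{Igusa-2000} and of Hanke's reduction maps \cite{Hanke}, and we arrange it as in \cite[Section 4]{CKW}. Expansion in Ramanujan sums is what underlies Yang's method. Averaging over translations is the usual way to simplify Gauss sums: it is used in one variable in \cite[Section 4]{He-Yang}, and a related translation appears in \cite{Griffiths}. The surviving class modulo $2$ is that of a characteristic vector, whose role in Gauss sums modulo $8$ goes back to van der Blij \cite{Blij}.

Section \ref{results} states the theorems, and Section \ref{theory} sets up the expansion. Section \ref{polys} deduces the theorems, using calculations for unimodular forms that are carried out in Section \ref{unimodular}. No result of \cite{CKW} is assumed.

\section{Results: The Formulae of Cowan, Katz, and White}\label{results}

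\subsection{Conventions on Quadratic Polynomials}

A {\it quadratic form} is $P(x)=\ip{x}{x}$, where $\ip{x}{z}=x^TMz$ for a symmetric matrix $M$ over $R$. It is {\it unimodular} if $\det M\in R^*$. Its {\it rank} is then the size of $M$, and its {\it discriminant} is $\det M$, up to squares of units. We count the zero form as unimodular of rank $0$ and discriminant $1$. {\it Equivalence} means an invertible $R$-linear change of variables, and $\oplus$ denotes a sum of polynomials in disjoint sets of variables.

A {\it square} is a form $ux^2$ with $u\in R^*$, and $\Sq$ denotes $x^2$. A {\it plane} is a unimodular form $2N(x,y)$ of rank $2$ with $N\in R[x,y]$. Modulo $\pi$, the form $N$ is either a product of two independent linear forms or irreducible. In the first case the plane is {\it hyperbolic} and has {\it sign} $+1$. In the second it is {\it elliptic} and has sign $-1$.

Every quadratic form is equivalent to a finite sum $\bigoplus_i\pi^iQ_i$ with the $Q_i$ unimodular \cite[\S 91C]{OMeara}. The theorems concern polynomials
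\begin{equation}\label{standard}
Q=\bigoplus_{i\geq0}\pi^iQ_i\oplus L+c .
\end{equation}
Here $Q_i$ is unimodular of rank $r_i$ and discriminant $d_i$, there is an integer $\omega\geq1$ with $Q_i=0$ for $i>\omega$, and $L=bx$ with $b,c\in R$. We put $\lambda=v(b)$ and $\kappa=v(c)$, either of which may be infinite, and $r=\sum_i r_i$. Following \cite{CKW}, we write
\[
Q_{(j)}=Q_j\oplus Q_{j-2}\oplus Q_{j-4}\oplus\cdots
\]
(ending at $Q_1$ or $Q_0$). We let $r_{(j)}$ and $d_{(j)}$ be the rank and discriminant of $Q_{(j)}$, and set $q_{(j)}=q^{r_{(0)}+\cdots+r_{(j-1)}}$.

The following standard facts are proved in Section \ref{normalproof}.

\begin{lemma}\label{normal}\leavevmode
\begin{enumerate}[(i).]
\item If $p$ is odd, every unimodular form is equivalent to a direct sum of planes and at most one square.
\item If $p$ is odd, every polynomial over $R$ of degree at most $2$ has the same distribution of values, and hence the same zeta function, as some polynomial \eqref{standard}.
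\item If $K$ is unramified over $\Q_2$, every unimodular form is equivalent to a direct sum of planes and at most two squares, the squares having coefficients congruent to $1$ modulo $2$.
\end{enumerate}
\end{lemma}

\subsection{The Formula for Odd $p$}

Let $\eta\colon R\to\{0,\pm1\}$ be the quadratic residue symbol modulo $\pi$. For $a\in R$ and a unimodular form of rank $n$ and discriminant $d$, put
\[
e=\frac{\eta((-1)^{n/2}d)}{q^{n/2}}\quad\text{($n$ even)},\qquad
e'=\frac{\eta((-1)^{(n+1)/2}ad)}{q^{(n+1)/2}}\quad\text{($n$ odd)},
\]
and
\begin{equation}\label{oddI}
I_a(n,d)=\begin{cases}
(1-t/q^n)U & \text{if $n$ is odd and $\pi\mid a$,}\\
(1+e't)U-q^{-n}-e' & \text{if $n$ is odd and $\pi\nmid a$,}\\
(1-e)(1+et)U & \text{if $n$ is even and $\pi\mid a$,}\\
(1-e)(U+e) & \text{if $n$ is even and $\pi\nmid a$.}
\end{cases}
\end{equation}

\begin{theorem}[{\cite[Theorem 2.1]{CKW}}]\label{odd}
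Let $p$ be odd, and let $Q$ be as in \eqref{standard}.
\begin{enumerate}[(a).]
\item If $L=0$ and $c=0$, then
\begin{multline*}
Z_Q=\sum_{0\leq i<\omega-1}\frac{t^i}{q_{(i)}}I_0(r_{(i)},d_{(i)})\\
+\left(\frac{t^{\omega-1}}{q_{(\omega-1)}}I_0(r_{(\omega-1)},d_{(\omega-1)})+\frac{t^\omega}{q_{(\omega)}}I_0(r_{(\omega)},d_{(\omega)})\right)\left(1-\frac{t^2}{q^r}\right)^{-1}.
\end{multline*}
\item If $\lambda<\infty$ and $\lambda\leq\kappa$, then
\[
Z_Q=\sum_{0\leq i<\lambda}\frac{t^i}{q_{(i)}}I_0(r_{(i)},d_{(i)})+\frac{t^\lambda}{q_{(\lambda)}}U.
\]
\item If $\kappa<\lambda$, then
\[
Z_Q=\sum_{0\leq i\leq\kappa}\frac{t^i}{q_{(i)}}I_{c/\pi^i}(r_{(i)},d_{(i)})+\frac{t^\kappa}{q_{(\kappa+1)}}.
\]
\end{enumerate}
\end{theorem}
The proof is in Section \ref{oddproof}.

\subsection{The Formula for Unramified $2$-Adic Fields}\label{dyadicstatement}

Let $K$ be unramified over $\Q_2$, with trace $\Tr\colon K\to\Q_2$. Put $\chi(a)=(-1)^{\Tr(a)}$ for $a\in R$, and $\chi(a)=0$ for $a\in K\smallsetminus R$.

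Write a unimodular form $P$ as in Lemma \ref{normal}(iii). Let $n$ be its rank and $m\in\{0,1,2\}$ the number of its squares. Let $u_1,\ldots,u_m$ be their coefficients, $\tau$ the sum of these, and $\epsilon$ the product of the signs of the planes. For $h\in R$, define
\begin{equation}\label{betadef}
\beta(P,h)=\frac{\epsilon}{q^{\lceil n/2\rceil}}\cdot\begin{cases}
\chi(h/2) & \text{if $m=0$,}\\
\chi((h+u_1h^q)/2) & \text{if $m=1$, or if $m=2$ and $4\mid\tau+2h$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
For unimodular forms $P_0,P_1,P_2$, with data $n_i,m_i,\tau_i,\epsilon_i$, define
\begin{equation}\label{dyadicI}
I(P_0,P_1,P_2)=\Bigl(1-q^{-n_0}+(t-1)(A_0+A_1t+A_2t^2)\Bigr)U,
\end{equation}
where
\begin{align*}
A_0&=[m_0=0]-q^{-n_0},\\
A_1&=[m_1=0]\bigl(\beta(P_0,0)-q^{-n_0}\bigr),\\
A_2&=\begin{cases}q^{-n_0}\beta(P_1,\tau_0/2) & \text{if $m_0=2$ and $m_2=0$,}\\ 0&\text{otherwise.}\end{cases}
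\end{align*}
In \cite{CKW} the function $I$ is given by a table with fifteen rows. Section \ref{comparison} checks that \eqref{dyadicI} reproduces that table.

\begin{theorem}[{\cite[Theorem 2.3]{CKW}}]\label{dyadic}
Let $K$ be unramified over $\Q_2$, and let $Q$ be as in \eqref{standard} with $c=0$.
\begin{enumerate}[(a).]
\item If $L=0$, then
\begin{multline*}
Z_Q=\sum_{0\leq i<\omega-1}\frac{t^i}{q_{(i)}}I(Q_{(i)},Q_{(i+1)},Q_{i+2})\\
+\left(\frac{t^{\omega-1}}{q_{(\omega-1)}}I(Q_{(\omega-1)},Q_{(\omega)},0)+\frac{t^\omega}{q_{(\omega)}}I(Q_{(\omega)},Q_{(\omega-1)},0)\right)\left(1-\frac{t^2}{q^r}\right)^{-1}.
\end{multline*}
\item If $\lambda<\infty$, then
\begin{multline*}
Z_Q=\sum_{0\leq i<\lambda-2}\frac{t^i}{q_{(i)}}I(Q_{(i)},Q_{(i+1)},Q_{i+2})+\frac{t^{\lambda-2}}{q_{(\lambda-2)}}I(Q_{(\lambda-2)},Q_{(\lambda-1)},\Sq)\\
+\frac{t^{\lambda-1}}{q_{(\lambda-1)}}I(Q_{(\lambda-1)},\Sq,\Sq)+\frac{t^\lambda}{q_{(\lambda)}}U,
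\end{multline*}
where terms with a negative index are omitted if $\lambda$ is $0$ or $1$.
\end{enumerate}
\end{theorem}
The proof is in Section \ref{dyadicproof}.

\subsection{The Poles}

Let $p$ be odd and $L=c=0$. The forms $Q_{(\omega-1)}$ and $Q_{(\omega)}$ are, in some order, $\bigoplus_iQ_{2i}$ and $\bigoplus_iQ_{2i+1}$. Put $d=\prod_i d_i$ and
\[
D=\begin{cases}
1 & \text{if $r_{(\omega-1)}$ and $r_{(\omega)}$ are both odd,}\\
1-\eta((-1)^{r/2}d)\,t/q^{r/2} & \text{if they are both even,}\\
1-t^2/q^r & \text{otherwise.}
\end{cases}
\]
Call a unimodular form {\it anisotropic} if it has rank at most $1$ or is an elliptic plane. Thus its rank and discriminant are $(0,1)$, $(1,1)$, $(1,\alpha)$, or $(2,-\alpha)$, with $\alpha$ a nonsquare unit. The {\it denominator} of a rational function is taken in lowest terms, with constant coefficient $1$.

\begin{theorem}[{\cite[Theorem 2.5]{CKW}}]\label{poles}
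Let $p$ be odd and $L=c=0$. The denominator of $Z_Q$ is as follows.
\begin{enumerate}[(a).]
\item If $r=0$, it is $1$.
\item If $r>0$ and both $Q_{(\omega-1)}$ and $Q_{(\omega)}$ are anisotropic, it is $1-t/q^{r/2}$ when their ranks are equal, and $1-t^2/q^r$ when they are not.
\item In all other cases it is $(1-t/q)D$.
\end{enumerate}
\end{theorem}
The proof is in Section \ref{polesproof}.

\section{The Expansion in Ramanujan Sums}\label{theory}

In this section $K$ is arbitrary.

\subsection{Balanced Functions}

Call $\phi\colon K\to\Q$ {\it balanced} if it vanishes outside $R$, is constant on cosets of $\pi R$, and has integral $0$ over $R$. Such a function has mean zero on every coset of $R$ in $K$. The function $\chi$ of Section \ref{dyadicstatement} is balanced, and so is
\[
\theta(a)=\begin{cases}1&\text{if $v(a)>0$,}\\ -1/(q-1)&\text{if $v(a)=0$,}\\ 0&\text{if $v(a)<0$.}\end{cases}
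\]
For $a\in R$, the number $\theta(a/\pi^k)$ is the normalized Ramanujan sum modulo $\pi^{k+1}$.

\begin{lemma}\label{plane}
Let $\phi$ be balanced, and let $2N$ be a plane of sign $\epsilon$. For $a\in K$ and $u\in R^*$,
\[
\int\phi(a+uN(x,y))\,dx\,dy=\frac{\epsilon}{q}\,\phi(a).
\]
\end{lemma}
\begin{proof}
Modulo $\pi$, the form $uN$ is a product of independent linear forms if $\epsilon=1$, and a nonzero multiple of the norm from $\F_{q^2}$ if $\epsilon=-1$. So on $\F_q^2$ it takes each nonzero value $q-\epsilon$ times, and takes zero $(q-\epsilon)+\epsilon q$ times. Since $\phi$ has mean zero on $a+R$, the integral is $q^{-2}\cdot\epsilon q\,\phi(a)$.
\end{proof}

\subsection{Integrals over Primitive Vectors}

Let $P(x)$ be unimodular of rank $n$, and let $g(y)$ be any polynomial over $R$ in other variables. We write $\pint$ for an integral in which $x$ is restricted to $R^n\smallsetminus\pi R^n$, and put
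\[
H(P;g)=\pint t^{v(P(x)+g(y))}\,dx\,dy.
\]
This is unchanged when $P$ is replaced by an equivalent form.

\begin{proposition}\label{expansion}
We have
\[
H(P;g)=\Bigl(1-q^{-n}+(t-1)\sum_{k=0}^{2\ell}w_kt^k\Bigr)U,\quad\text{where}\quad
w_k=\pint\theta\Bigl(\frac{P(x)+g(y)}{\pi^k}\Bigr)\,dx\,dy.
\]
In particular, $H(P;g)$ depends on $g$ only through the distribution of its values modulo $\pi^{2\ell+1}$.
\end{proposition}
\begin{proof}
For every $a\in R$,
\[
t^{v(a)}=\Bigl(1+(t-1)\sum_{k\geq0}\theta(a/\pi^k)\,t^k\Bigr)U.
\]
Indeed, both sides vanish if $a=0$. If $v(a)=j<\infty$, the factor in parentheses is $t^j-(t-1)t^j/(q-1)=t^j/U$. The series converges uniformly in $a$, so we may put $a=P(x)+g(y)$ and integrate term by term.

It remains to show that $w_k=0$ for $k>2\ell$. For $z\in R^n$, the translation $x\mapsto x+\pi^kz/2$ fixes $x$ modulo $\pi$, so it preserves the domain of integration. By \eqref{shift}, it adds $\ip{x}{z}$ and an element of $\pi R$ to the argument of $\theta$. Since $P$ is unimodular and $x\not\equiv0\pmod{\pi}$, the value $\ip{x}{z}$ is uniformly distributed on $R$ as $z$ varies. As $\theta$ is balanced, averaging over $z$ gives $w_k=0$.
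\end{proof}

\section{From Unimodular Forms to Quadratic Polynomials}\label{polys}

\subsection{The Recursion}

Let $Q$ be as in \eqref{standard}, with $K$ still arbitrary. For integers $0\leq i\leq\min\{\lambda,\kappa\}$, put
\[
g_i=\pi Q_{(i+1)}\oplus\bigoplus_{j\geq2}\pi^jQ_{i+j}\oplus\frac{L}{\pi^i}+\frac{c}{\pi^i},\qquad
H_i=H(Q_{(i)};g_i),\qquad T_i=\frac{t^i}{q_{(i)}}H_i.
\]
The next statement corresponds to \cite[Theorem 4.5]{CKW}.

\begin{proposition}\label{recursion}
We have
\[
Z_Q=\begin{cases}
\sum_{i<\omega-1}T_i+(T_{\omega-1}+T_\omega)(1-t^2/q^r)^{-1}&\text{if $L=c=0$,}\\[2pt]
\sum_{i<\lambda}T_i+t^\lambda U/q_{(\lambda)}&\text{if $\lambda<\infty$ and $\lambda\leq\kappa$,}\\[2pt]
\sum_{i\leq\kappa}T_i+t^\kappa/q_{(\kappa+1)}&\text{if $\kappa<\lambda$.}
\end{cases}
\]
\end{proposition}
\begin{proof}
Let $f_i=Q_{(i)}(x)\oplus g_i$, so that $f_0=Q$. Suppose that $i<\min\{\lambda,\kappa\}$. Replacing $x$ by $\pi x$ turns $f_i$ into $\pi f_{i+1}$, because $Q_{(i)}\oplus Q_{i+2}=Q_{(i+2)}$. Splitting the integral according to whether $x\equiv0\pmod{\pi}$ therefore gives $Z_{f_i}=H_i+tq^{-r_{(i)}}Z_{f_{i+1}}$. In terms of $Y_i=t^iZ_{f_i}/q_{(i)}$, this reads
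\[
Y_0=Z_Q,\qquad Y_i=T_i+Y_{i+1}.
\]

If $L=c=0$, then $f_{\omega+1}=f_{\omega-1}$ and $r_{(\omega-1)}+r_{(\omega)}=r$. So $Y_{\omega+1}=(t^2/q^r)Y_{\omega-1}$, and we solve for $Y_{\omega-1}$.

If $\lambda<\infty$ and $\lambda\leq\kappa$, then the linear summand of $f_\lambda$ has a unit coefficient. So $f_\lambda$ is uniformly distributed on $R$, and $Z_{f_\lambda}=U$.

If $\kappa<\lambda$, then $f_\kappa$ is a unit wherever $x\equiv0\pmod{\pi}$. So $Z_{f_\kappa}=H_\kappa+q^{-r_{(\kappa)}}$.
\end{proof}

\begin{remark}
By Propositions \ref{expansion} and \ref{recursion}, $(1-t/q)(1-t^2/q^r)Z_Q$ lies in $\Q[t]$ for a quadratic form $Q$ over any $p$-adic field, ramified or not. This recovers \cite[Remark 2.4]{CKW}.
\end{remark}

\subsection{Proof of Theorem \ref{odd}}\label{oddproof}

Here $\ell=0$, so only $g_i$ modulo $\pi$ matters. Every $T_i$ in Proposition \ref{recursion} has $i<\lambda$, and then $g_i\equiv c/\pi^i\pmod{\pi}$. By Lemma \ref{oddhead} below, $H_i=I_{c/\pi^i}(r_{(i)},d_{(i)})$. This equals $I_0(r_{(i)},d_{(i)})$ when $i<\kappa$. \qed

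\subsection{Proof of Theorem \ref{dyadic}}\label{dyadicproof}

Here $\ell=1$, so only the distribution of $g_i$ modulo $8$ matters. Lemma \ref{dyadichead} below shows that $H(P_0;2P_1\oplus4P_2)=I(P_0,P_1,P_2)$. Since squaring permutes $\F_q$, the form $4\Sq$ is uniformly distributed on $4R/8R$, and $2\Sq\oplus4\Sq$ is uniformly distributed on $2R/8R$.
\begin{itemize}
\item If $i<\lambda-2$, then $g_i\equiv2Q_{(i+1)}\oplus4Q_{i+2}\pmod 8$, so $H_i=I(Q_{(i)},Q_{(i+1)},Q_{i+2})$.
\item If $i=\lambda-2$, the linear term makes the part of $g_i$ after $2Q_{(i+1)}$ uniformly distributed on $4R$, so $H_i=I(Q_{(i)},Q_{(i+1)},\Sq)$.
\item If $i=\lambda-1$, it makes $g_i$ uniformly distributed on $2R$, so $H_i=I(Q_{(i)},\Sq,\Sq)$.
\end{itemize}
Now apply Proposition \ref{recursion}, noting for (a) that $Q_{\omega+1}=Q_{\omega+2}=0$ and $Q_{(\omega+1)}=Q_{(\omega-1)}$. \qed

\subsection{Proof of Theorem \ref{poles}}\label{polesproof}

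If $r=0$, then $Z_Q=0$, so assume that $r>0$. Let $e_i$ be the number $e$ attached to $Q_{(i)}$ if $r_{(i)}$ is even, and let $e_i=0$ otherwise. By \eqref{oddI}, we have $I_0(r_{(i)},d_{(i)})=J_iU$ with
\[
J_i=1-tq^{-r_{(i)}}+(t-1)e_i.
\]
Expanding the geometric series in Theorem \ref{odd}(a) and telescoping, we find that $Z_Q=FU$, where
\begin{equation}\label{telescope}
F=\sum_{i\geq0}\frac{t^i}{q_{(i)}}J_i=1+(t-1)\sum_{i\geq0}\frac{e_it^i}{q_{(i)}}\qquad(|t|<q^{r/2}).
\end{equation}
The last sum is a polynomial plus
\[
\frac{t^{\omega-1}}{q_{(\omega-1)}}\cdot\frac{e_{\omega-1}+e_\omega\,t/q^{r_{(\omega-1)}}}{1-t^2/q^r}.
\]
In the three cases defining $D$, the second numerator is respectively zero, a nonzero multiple of $1+\eta((-1)^{r/2}d)t/q^{r/2}$, and a nonzero monomial. So the sum has denominator $D$, and so does $F$, as $D(1)\neq0$. Thus $Z_Q$ has denominator $D$ if $F$ has a zero at $t=q$, and $(1-t/q)D$ otherwise.

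As in \cite{CKW}, positivity decides between these. The polynomial $J_i$ has degree at most $1$, and $J_i(0)=1-e_i\geq0$, strictly so if $r_{(i)}>0$. Also $J_i(q)$ is $1-q^{1-r_{(i)}}$ for odd rank and $(1-e_i)(1+qe_i)$ for even rank. Hence $J_i(q)\geq0$, with equality exactly when $Q_{(i)}$ is anisotropic.

In case (c) we have $r\geq2$, so the first series in \eqref{telescope} converges on $0<t<q$, where its terms are nonnegative. Some $J_i(q)$ is positive, so $F$ has no zero at $q$.

In case (b) every $Q_{(i)}$ is anisotropic, so $J_i=J_i(0)(1-t/q)$. Then $F/(1-t/q)$ is a polynomial plus $(Ct^{\omega-1}+C't^\omega)/(1-t^2/q^r)$, with $C,C'\geq0$ not both zero. So $F$ has a zero at $q$ if and only if $r\neq2$. The pairs of ranks $\{0,1\}$ and $\{1,2\}$ therefore give denominator $1-t^2/q^r$. The pairs $\{1,1\}$, $\{2,2\}$, and $\{0,2\}$ give $1-t/q$, $1-t/q^2$, and $(1-t/q)(1+t/q)$. \qed

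\subsection{Comparison with the Table of Cowan, Katz, and White}\label{comparison}

We check that \eqref{dyadicI} agrees with \cite[Table 5]{CKW}. There our $n_i$ and $\epsilon_i$ are written $r_i$ and $\pm_i$, and ``norm $R$'' means $m_i>0$. Leaving out the term with $A_2$, formula \eqref{dyadicI} gives the following values of $I/U$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|l|c|c|}
\hline
 & m_1=0 & m_1>0\\
\hline
m_0=0 & (1-\epsilon_0/q^{n_0/2})(t+\epsilon_0t^2/q^{n_0/2}) & (1-1/q^{n_0})t\\
m_0=1 & 1-t^2/q^{n_0}+\epsilon_0(t^2-t)/q^{(n_0+1)/2} & 1-t/q^{n_0}\\
m_0=2,\ 4\mid\tau_0 & 1-t^2/q^{n_0}+\epsilon_0(t^2-t)/q^{n_0/2} & 1-t/q^{n_0}\\
m_0=2,\ 4\nmid\tau_0 & 1-t^2/q^{n_0} & 1-t/q^{n_0}\\
\hline
\end{array}
\]
These are the tabulated entries, apart from their multiples of $t^3-t^2$.

The remaining term $(t^3-t^2)A_2$ requires $m_0=2$ and $m_2=0$. For this paragraph, follow \cite{CKW} in calling the coefficients of the squares $a,b$ in $P_0$ and $c,d$ in $P_1$, and put $h=(a+b)/2$. By \eqref{betadef}, the term is nonzero in exactly three situations: when $m_1=0$ and $4\mid a+b$; when $m_1=1$; and when $m_1=2$ and $4\mid a+b+c+d$. It is then $\epsilon_1(t^3-t^2)/q^{n_0+\lceil n_1/2\rceil}$ times a sign. The table has the same term in the same situations. Its sign is $\sigma=\chi(h/(2a))$ if $4\mid a+b$, and otherwise
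\[
\phi=\chi\Bigl(\frac{h+c\,(h/c)^q}{2}\Bigr)\text{ if $m_1=1$},\qquad
\psi=\chi\Bigl(\frac{h+c\,((c+d)/2)^q}{2}\Bigr)\text{ if $m_1=2$}.
\]
If $4\mid a+b$, then $4\mid h^q$, so our sign is $\chi(h/2)=\sigma$. In the other two cases, $h/c$ and $(c+d)/2$ respectively are congruent to $h$ modulo $2$, so their $q$th powers are congruent to $h^q$ modulo $4$. Hence $\phi$ and $\psi$ both equal our sign $\chi((h+ch^q)/2)$.

\section{Calculations for Unimodular Forms}\label{unimodular}

\subsection{Odd $p$}

\begin{lemma}\label{oddhead}
Let $p$ be odd, let $P$ be unimodular of rank $n$ and discriminant $d$, and let $a\in R$. Then $H(P;a)=I_a(n,d)$.
\end{lemma}
\begin{proof}
By Proposition \ref{expansion},
\[
H(P;a)=\bigl(1-q^{-n}+(t-1)w_0\bigr)U,\qquad w_0=\int\theta(a+P(x))\,dx-q^{-n}\theta(a).
\]
Write $P$ as in Lemma \ref{normal}(i), and note that a plane of discriminant $\delta$ has sign $\eta(-\delta)$. If $n$ is even, Lemma \ref{plane} gives $w_0=(e-e^2)\theta(a)$.

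If $n$ is odd and the square is $ux^2$, the planes contribute the factor $\eta((-1)^{(n-1)/2}ud)/q^{(n-1)/2}$. The congruence $a+ux^2\equiv0\pmod{\pi}$ has $1+\eta(-au)$ solutions, so $\int\theta(a+ux^2)\,dx=\eta(-au)/(q-1)$. Hence $w_0=qe'/(q-1)-q^{-n}\theta(a)$.

Substituting these values gives \eqref{oddI}. For $\pi\nmid a$, use $(t-1)U/(q-1)=U-1=(tU-1)/q$.
\end{proof}

\subsection{Unramified $2$-Adic Fields}

Let $K$ be unramified over $\Q_2$, and keep the notation of Section \ref{dyadicstatement}. The trace of $\F_q$ over $\F_2$ is additive, nonzero, and invariant under squaring. So for $a\in K$ and $b\in R$,
\[
\chi(a+b)=\chi(a)\chi(b),\qquad\chi(b^2)=\chi(b),\qquad\int\chi(by)\,dy=\int\chi(by^2)\,dy=[2\mid b].
\]

\begin{lemma}\label{beta}
For $P$ unimodular and $h\in R$, we have $\displaystyle\int\chi\Bigl(\frac{h+P(y)}{2}\Bigr)dy=\beta(P,h)$.
\end{lemma}
\begin{proof}
By Lemma \ref{plane}, the planes contribute the factor $\epsilon q^{-(n-m)/2}$. This settles $m=0$. Otherwise we must still integrate $\chi((h+\sum_ju_jy_j^2)/2)$. This function depends only on the $y_j$ modulo $2$. It vanishes unless $\sum_jy_j\equiv\rho\pmod 2$, where $\rho=h^{q/2}$ is the square root of $h$ modulo $2$.

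For $m=1$ we put $y_1=\rho$ and get $q^{-1}\chi((h+u_1h^q)/2)$. For $m=2$ we put $y_1=\rho+y_2$ and get the same quantity times
\[
\int\chi\Bigl(u_1\rho y_2+\frac{\tau}{2}y_2^2\Bigr)dy_2=\int\chi\Bigl(\Bigl(h+\frac{\tau}{2}\Bigr)y_2^2\Bigr)dy_2=[4\mid\tau+2h].\qedhere
\]
\end{proof}

The {\it characteristic vector} $\xi$ of $P$ has coordinate $1$ at the variables of the $m$ squares, and $0$ at those of the planes. It satisfies $P(\xi)=\tau$, and $P(z)\equiv\ip{\xi}{z}^2\pmod2$ for all $z\in R^n$. Hence
\begin{equation}\label{char}
\chi\bigl(\ip{x}{z}+P(z)\bigr)=\chi\bigl(\ip{x+\xi}{z}\bigr)\qquad(x,z\in R^n).
\end{equation}
As a function of $z$, this is identically $1$ if $x\equiv\xi\pmod2$. Otherwise it has mean zero, because $P$ is unimodular. Taking $x=0$ gives $\int\chi(P(z))\,dz=[m=0]$.

\begin{lemma}\label{dyadichead}
For unimodular $P_0,P_1,P_2$, we have $H(P_0;2P_1\oplus4P_2)=I(P_0,P_1,P_2)$.
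\end{lemma}
\begin{proof}
Let $f=P_0(x)+2P_1(y)+4P_2(y')$. By Proposition \ref{expansion}, we must show that $w_k=A_k$ for $k=0,1,2$.

Since squaring permutes $\F_q^*$, the number $\theta(a)$ is the mean of $\chi(u^2a)$ over $u\in R^*$. Scaling all the variables by $u$ preserves the domain and the measure, and multiplies $f$ by $u^2$. Therefore
\[
w_k=\pint\chi(f/2^k)\,dx\,dy\,dy'.
\]
The excluded set $x\equiv0\pmod2$ has measure $q^{-n_0}$, and $4\mid P_0(x)$ on it. With Lemma \ref{beta}, this gives
\begin{align*}
w_0&=\pint\chi(P_0(x))\,dx=[m_0=0]-q^{-n_0}=A_0,\\
w_1&=\int\chi(P_1(y))\,dy\pint\chi(P_0(x)/2)\,dx=[m_1=0]\bigl(\beta(P_0,0)-q^{-n_0}\bigr)=A_1,\\
w_2&=[m_2=0]\pint\chi\Bigl(\frac{P_0(x)+2P_1(y)}{4}\Bigr)dx\,dy.
\end{align*}
By \eqref{shift} with $k=2$, the translation $x\mapsto x+2z$ multiplies the last integrand by the function \eqref{char} for $P_0$. Averaging over $z$ shows that only the class $x\equiv\xi\pmod2$ contributes, where $\xi$ is the characteristic vector of $P_0$. On that class the multiplier is $1$, so the integrand equals its value at $x=\xi$, namely $\chi((\tau_0+2P_1(y))/4)$.

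If $m_0=0$, the class lies outside the domain. If $m_0=1$, then $\tau_0$ is a unit and the value is $0$. If $m_0=2$, then $\tau_0/2\in R$, and Lemma \ref{beta} shows that the integral is $q^{-n_0}\beta(P_1,\tau_0/2)$. Thus $w_2=A_2$.
\end{proof}

In particular, $I(P_0,P_1,P_2)$ does not depend on how the three forms are split into squares and planes.

\subsection{Proof of Lemma \ref{normal}}\label{normalproof}

Vectors whose Gram matrix is invertible over $R$ span an orthogonal direct summand, by orthogonal projection. So a unimodular form that represents a unit splits off a square. A unimodular form of positive rank always represents a unit when $p$ is odd, since $2\ip{x}{z}=P(x+z)-P(x)-P(z)$. If $K$ is unramified over $\Q_2$ and such a form represents no unit, then its matrix has diagonal entries in $2R$ and a unit off the diagonal, so a plane splits off. By induction, we obtain a sum of squares for odd $p$, and a sum of squares and planes for $p=2$.

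For (i), note that the direct sum of two squares is a plane when $p$ is odd.

For (ii), diagonalize the quadratic part, so that the polynomial is a constant plus a direct sum of nonzero terms $ax^2+bx$. If $v(b)\geq v(a)$, complete the square. If $v(b)<v(a)$, then $x\mapsto x+(a/b)x^2$ preserves distances, and so permutes the classes modulo each power of $\pi$. In that case $ax^2+bx$ is distributed like $bx$. Finally, a linear change of variables merges the linear terms into one.

For (iii), every unit is a square modulo $2$, so rescaling the variables makes the coefficients of the squares congruent to $1$ modulo $2$. Given three such squares $u_1x_1^2+u_2x_2^2+u_3x_3^2$, pass to the basis $(1,1,1)$, $(u_2,-u_1,0)$, $(0,u_3,-u_2)$. The form becomes $(u_1+u_2+u_3)\Sq\oplus\,2N$, where
\[
N(x,y)\equiv\frac{u_1+u_2}{2}x^2+xy+\frac{u_2+u_3}{2}y^2\pmod2 .
\]
This is one square, with coefficient congruent to $1$ modulo $2$, and one plane. Repeat until at most two squares remain. \qed

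\begin{remark}
The form $ax^2+xy+by^2$ factors modulo $2$ exactly when $\chi(ab)=1$. So the plane just obtained has sign $\chi((u_1+u_2)(u_2+u_3)/4)$. This gives the data of each $Q_{(j)}$ directly from those of the $Q_i$, without the search modulo $8$ in the addition rule of \cite[Lemma 2.2]{CKW}.
\end{remark}

\end{document}
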